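# The barycentric decomposition over coadjoint quasi-orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iglesias-Zemmour and Ziegler proved that a Hamiltonian $N$-space whose moment image is one coadjoint orbit is a flat bundle $\tilde U\times_\Gamma V$. For every connected Lie group we obtain such a decomposition, with a complete classification, assuming only that the orbits in the moment image have the same closure. This covers all minimal Hamiltonian actions and, off a closed null set, all ergodic ones. We also address two questions left open by those authors. For simply connected solvable groups, an Auslander–Kostant representation is primary on a connected type I normal subgroup if and only if its orbit is primary and splits trivially. And a primary coadjoint orbit need not split even up to homotopy.

## 1. Introduction

Manifolds and Lie groups are Hausdorff and second countable, and may be disconnected. A Hamiltonian $N$-space $(X,\omega,\Pi)$ is a nonempty symplectic $N$-manifold with an equivariant moment map, $\iota(Z_X)\omega=-d\langle\Pi,Z\rangle$. It lies *over* $\Omega\subset\mathfrak n^*$ if $\Pi(X)\subset\Omega$. For $c\in\mathfrak n^*$ put
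$$U=N(c),\qquad K=N_c,\qquad \Gamma=K/K^\circ,\qquad \rho:\tilde U=N/K^\circ\to U .$$
The Kirillov–Kostant–Souriau form of $U$ is denoted $\omega_U$.

### Known results

The space $X$ is *primary* if it lies over one orbit $U$. It *splits* if it is the product of a homogeneous covering of $U$ and a trivial Hamiltonian $N$-space. It *splits trivially* if that covering is $U$ itself. Souriau [So] proved splitting for Heisenberg groups. The most general decomposition theorem I know is the following.

**Theorem** (Iglesias-Zemmour–Ziegler [IZ, (1.9)]). *Every primary $N$-space over $U$ is $\tilde U\times_\Gamma V$ with $V=\Pi^{-1}(c)$, and it is classified by the symplectic $\Gamma$-manifold $V$.*

Ziegler [Zi] built this into a Mackey theory for spaces homogeneous under an overgroup of $N$. Xu's Morita theory [Xu] is a general framework for correspondences such as $X\leftrightarrow V$, but does not by itself produce product decompositions.

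Two questions remain in [IZ, §4]. In both, $N$ is normal in a Lie group $G$.

1. Is there a correlation between an irreducible representation of $G$ being $N$-primary and its orbit being trivially split $N$-primary? Examples are computed in [IZ] and [RZ].
2. Can a primary space fail to split topologically if it is homogeneous under a Hamiltonian action of $G$? The Kodaira–Thurston example of [IZ] drops this requirement.

### New results

A representation is *primary* if it generates a factor. This is an ergodicity condition, whereas lying over one orbit is a transitivity condition. We weaken the latter accordingly.

A *quasi-orbit* is an equivalence class for the relation $\overline{N(\mu)}=\overline{N(\mu')}$ on $\mathfrak n^*$. Call $X$

* *quasi-primary* if it lies over one quasi-orbit;
* *factorial* if $\Pi^{-1}(B)$ is null or conull for Liouville measure, for every invariant Borel set $B\subset\mathfrak n^*$.

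Primary spaces have both properties. Minimal actions (all orbits dense) are quasi-primary, and ergodic actions are factorial.

**Example 1.** Let $G=\mathbb R^2\ltimes\mathbb C^2$, where $(a,b)$ acts by $\mathrm{diag}(e^{ia},e^{ib})$. Let $N=\mathbb R(1,\sqrt2)\ltimes\mathbb C^2$ be the Mautner group. Then $N$ acts minimally on the coadjoint orbit $X=T^*\mathbb T^2$ of $G$. The moment image $\mathbb R\times\mathbb T^2$ consists of uncountably many $N$-orbits, each with null preimage. So the theorem of [IZ] applies to no open subset of $X$.

Call a vector group $E$ a *transversal at $c$* if it acts smoothly on $N$ by automorphisms $\alpha_t$ ($t\in E$) and the map
$$E\to\mathfrak n^*/\mathfrak n(c)=\mathfrak k^*,\qquad t\mapsto t(c):=\tfrac{d}{d\varepsilon}\big|_{0}\,\alpha_{\varepsilon t}(c)$$
is injective. Here $\alpha_t$ also denotes the induced maps of $\mathfrak n$ and $\mathfrak n^*$. Put
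$$M=N\rtimes E,\qquad \Omega=M(c)=\bigcup_{t\in E}\alpha_t(U),$$
and let $\delta:M\to E$ be the projection. Injectivity gives $M_c^\circ=K^\circ$, so $\Lambda=M_c/K^\circ$ is discrete. The induced homomorphism $\delta:\Lambda\to E$ has kernel $\Gamma$. The group $\Lambda$ acts on $\tilde U$ by
$$\lambda(nK^\circ)=\exp(\delta(s))\,n\,s^{-1}K^\circ\qquad(\lambda=sK^\circ).$$
Define $\beta:N\times\mathfrak n^*\to E^*$ by
$$\langle\beta(n,\mu),t\rangle=\Big\langle\mu,\ n^{-1}\tfrac{d}{d\varepsilon}\big|_0\,\alpha_{-\varepsilon t}(n)\Big\rangle=\langle\mu,\ t-\mathrm{Ad}_{n^{-1}}t\rangle .$$

An *internal space* is a symplectic manifold $V$ with a symplectic action of $\Lambda\times E^*$ and an $E^*$-invariant moment map $f:V\to E$ for $E^*$, such that $f\circ\lambda=f-\delta(\lambda)$ for all $\lambda\in\Lambda$.

**Theorem A.** *Let $N$ be any Lie group and $E$ a transversal at $c$. For each internal space $V$, the quotient by the diagonal action*
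$$X=\tilde U\times_\Lambda V$$
*is a Hamiltonian $N$-space over $\Omega$. Its form is induced by $\rho^*\omega_U+\omega_V$, and its moment map and action are*
$$\Pi[u,v]=\alpha_{f(v)}\rho(u),\qquad n*[u,v]=\big[n_vu,\ \beta(n_v,\rho(u))\,v\big],\qquad n_v=\alpha_{-f(v)}(n).$$
*Every Hamiltonian $N$-space over $\Omega$ arises in this way, with*
$$V=\{(x,t)\in X\times E:\Pi(x)=\alpha_t(c)\}.$$
*Isomorphisms of Hamiltonian $N$-spaces correspond bijectively to isomorphisms of internal spaces, and $X/N=V/(\Lambda\times E^*)$.*

The case $E=0$ is the theorem of [IZ]. The next result shows that, for connected groups, a suitable transversal always exists.

**Theorem B.** *Let $N$ be any connected Lie group.*

1. *The quasi-orbit of any $c$ is the set $\Omega$ of a transversal $E$ at $c$. One can take $\alpha(E)$ inside a compact torus of automorphisms. Moreover $\delta(\Lambda)$ is dense in $E$, and $E=0$ if and only if $U$ is locally closed. Hence Theorem A decomposes and classifies all quasi-primary $N$-spaces.*
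2. *Every factorial $N$-space has an invariant, open, dense, conull subset that is quasi-primary, and hence of the form $\tilde U\times_\Lambda V$.*

Passing to a subset in (2) is necessary, as $SL_2(\mathbb R)$ acting on $\mathbb R^2$ shows.

The next theorem answers Question 1 for solvable groups, the setting of the examples that prompted it. It also shows that the quasi-primary condition is the one forced by representation theory.

**Theorem C.** *Let $G$ be connected, simply connected and solvable, and let $N$ be a connected closed normal subgroup. Let $\pi$ be an irreducible representation attached by Auslander–Kostant to an integral coadjoint orbit $X$ of $G$. Consider the conditions:*

* (a) *$X$ is $N$-primary and splits trivially;*
* (b) *$\pi|_N$ is primary;*
* (c) *$X$ is quasi-primary as an $N$-space.*

*Then* (a) ⇒ (b) ⇒ (c). *If $N$ is of type I, then* (a) ⇔ (b). *For general $N$,* (b) *does not even imply that $X$ is $N$-primary.*

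The last theorem answers Question 2.

**Theorem D.** *There are a connected Lie group $G$, a connected closed normal subgroup $N$, and a coadjoint orbit $X$ of $G$ with the following properties. The orbit $X$ is $N$-primary over some $U$, and it is not homotopy equivalent to $\bar U\times T$ for any covering $\bar U$ of $U$ and any space $T$.*

Two ingredients have close antecedents. For solvable groups, Pukánszky [P1] showed, using algebraic hulls, that quasi-orbits are locally closed orbits of a larger group. Section 3 follows that idea, and enlarges the group by a compact torus as with Goto's semi-algebraic groups [Go]. In Section 5 we locate the spectrum of $\pi|_N$. This is a form of the restriction rule for rigged orbits, which for type I solvable groups is due to Shchepochkina (see [Ki, Ch. 4]). We prove the form we need.

## 2. Proof of Theorem A

The idea is to pass to a covering of $X$ and there replace the action by one whose moment image is a single orbit.

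For a Hamiltonian $H$-space $(Y,\omega,\mu)$, the action map $a:H\times Y\to Y$ satisfies the standard identity
$$a^*\omega=\omega+d\langle\mu,h^{-1}dh\rangle. \tag{1}$$
It follows by evaluating both sides on pairs of vectors, using the definition of $\mu$ and $\omega(Z_Y,Z'_Y)=-\langle\mu,[Z,Z']\rangle$.

The definition of $\beta$ gives
$$\beta(nn',\mu)=\beta(n,n'\mu)+\beta(n',\mu),\qquad \beta(\alpha_tn,\alpha_t\mu)=\beta(n,\mu), \tag{2}$$
$$\tfrac{d}{d\varepsilon}\big|_0\langle\beta(\exp\varepsilon Z,\mu),t\rangle=\langle\mu,[Z,t]\rangle. \tag{3}$$

**Lemma 2 (twisting).** *Let $Y$ be a Hamiltonian $(N\times E^*)$-space, with action written $\cdot$ and moment map $(J,f)$. Put*
$$n_y=\alpha_{-f(y)}(n),\qquad n*y=\big(n_y,\ \beta(n_y,J(y))\big)\cdot y,\qquad \Pi(y)=\alpha_{f(y)}J(y).$$

1. *With $*$ and the same $E^*$-action, $Y$ is a Hamiltonian $(N\times E^*)$-space with moment map $(\Pi,f)$.*
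2. *This operation is invertible.*
3. *Let $t\in E$, and let $\lambda$ be a diffeomorphism of $Y$ commuting with $E^*$, such that $f\circ\lambda=f-t$ and $J\circ\lambda=\alpha_tJ$. Then $\lambda$ commutes with $*$ if and only if $\lambda(n\cdot y)=\alpha_t(n)\cdot\lambda(y)$ for all $n$ and $y$.*

*Proof.* (1) The map $f$ is invariant under $N\times E^*$, and $J$ is invariant under $E^*$. Hence $*$ commutes with $E^*$, and
$$f(n*y)=f(y),\qquad J(n*y)=n_yJ(y).$$
So $\Pi$ is equivariant, and the first identity in (2) shows that $*$ is an action.

Fix $n$ and put $b(y)=\beta(n_y,J(y))$. By the definition of $\beta$ we have $\langle J,n_y^{-1}dn_y\rangle=\langle b,df\rangle$. By (1), the map $y\mapsto n*y$ therefore pulls $\omega$ back to
$$\omega+d\big(\langle b,df\rangle+\langle db,f\rangle\big)=\omega+dd\langle b,f\rangle=\omega .$$

For $Z\in\mathfrak n$ put $Z_y=\alpha_{-f(y)}Z\in\mathfrak n$, so that $dZ_y=[Z_y,df]$. By (3), contracting $\omega$ with the generator of $Z$ for $*$ gives
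$$-\langle dJ,Z_y\rangle-\langle J,[Z_y,df]\rangle=-d\langle J,Z_y\rangle=-d\langle\Pi,Z\rangle .$$

(2) Replacing $\alpha_t$ by $\alpha_{-t}$ replaces $\beta$ by $-\beta$. By the second identity in (2), twisting with this opposite action is a two-sided inverse.

(3) We have $n_{\lambda y}=\alpha_t(n_y)$, so $b(\lambda y)=b(y)$ by (2). Thus
$$n*\lambda(y)=b(y)\cdot\alpha_t(n_y)\cdot\lambda(y),\qquad \lambda(n*y)=b(y)\cdot\lambda(n_y\cdot y).$$
For fixed $y$, the element $n_y$ runs through $N$ as $n$ does. ∎

Identify $\tilde\Omega=M/K^\circ$ with $E\times\tilde U$ by $\exp(t)nK^\circ\leftrightarrow(t,nK^\circ)$. Then
$$q:\tilde\Omega\to\Omega=M/M_c,\qquad q(t,u)=\alpha_t\rho(u),$$
is a principal $\Lambda$-covering, with deck transformations $\lambda(t,u)=(t-\delta(\lambda),\lambda u)$. We also have
$$\rho(\lambda u)=\alpha_{\delta(\lambda)}\rho(u),\qquad \lambda(nu)=\alpha_{\delta(\lambda)}(n)\,\lambda(u). \tag{4}$$
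In particular the automorphism $\alpha_{\delta(\lambda)}$ preserves $U$, hence $\omega_U$. So $\Lambda$ preserves $\rho^*\omega_U$.

### From $V$ to $X$

The product $Y=\tilde U\times V$ is a Hamiltonian $(N\times E^*)$-space with moment map $(\rho,f)$. Twist it by Lemma 2. The diagonal $\Lambda$-action preserves the form and $\Pi$. It commutes with $*$ by (4) and Lemma 2(3). It is free and proper, because $(u,v)\mapsto(f(v),u)$ is an equivariant map to $\tilde\Omega$. Hence $Y/\Lambda$ is a Hamiltonian $N$-space over $\Omega$, given by the stated formulas.

### From $X$ to $V$

*Step 1: a covering.* Orbits of Lie group actions are initial submanifolds, so $\Pi:X\to\Omega=M/M_c$ is smooth. Let
$$Y=X\times_\Omega\tilde\Omega$$
be the induced principal $\Lambda$-covering of $X$, and write $\psi=(f,u):Y\to E\times\tilde U$ for its second projection.

Pull $\omega$ and $\Pi$ back to $Y$, so that $\Pi=q\circ\psi$. Let $N$ act diagonally, by left multiplication on $\tilde\Omega$, and call this action $*$. It is Hamiltonian, commutes with $\Lambda$, and satisfies
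$$f(n*y)=f(y),\qquad u(n*y)=\alpha_{-f(y)}(n)\,u(y). \tag{5}$$

*Step 2: $f$ generates an action of $E^*$.* Let $a\in E^*$. Since $E\to\mathfrak k^*$ is injective, there is $Z\in\mathfrak k$ with $\langle t(c),Z\rangle=\langle a,t\rangle$ for all $t\in E$. Also $\langle\mathfrak n(c),Z\rangle=0$. So the functions $\langle a,\mathrm{pr}_E\rangle$ and $\langle q,Z\rangle$ on $\tilde\Omega$ have the same differential at the base point.

Translating by $m\in M$, we see that $\langle a,\mathrm{pr}_E\rangle$ and $\langle q,\mathrm{Ad}_mZ\rangle$ have the same differential at $mK^\circ$. Therefore, at each point of the set $\psi^{-1}(mK^\circ)$, the Hamiltonian vector field of $\langle a,f\rangle$ equals the generator of $\mathrm{Ad}_mZ\in\mathfrak n$.

The group $\exp(\mathbb R\,\mathrm{Ad}_mZ)$ fixes $mK^\circ$, so it preserves this set. Its orbits in the set are thus integral curves of that Hamiltonian vector field. Hence the field is complete and its flow preserves $\psi$.

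In particular the components of $f$ Poisson commute, and they generate an action of $E^*$ preserving $\psi$ and $\Pi$. This action commutes with $N$ and $\Lambda$, since these preserve $\omega$ and $df$. So $Y$ is a Hamiltonian $(N\times E^*)$-space with moment map $(\Pi,f)$.

*Step 3: untwisting.* By Lemma 2(2), $*$ is the twist of a Hamiltonian action $\cdot$ with moment map $J=\alpha_{-f}\Pi=\rho\circ u$. By (5) and the $E^*$-invariance of $u$, the map $u:Y\to\tilde U$ is equivariant for $\cdot$.

We now argue as in [IZ]. The map $u$ is a submersion, and its fibre over the base point is
$$V=\{(x,t):\Pi(x)=\alpha_t(c)\}.$$
For $Z\in\mathfrak k$, the function $\langle\rho,Z\rangle$ is critical at the base point. So $d\langle J,Z\rangle$ vanishes at all points of $V$, and $K^\circ$ fixes $V$ pointwise. Consequently
$$\tilde U\times V=N\times_{K^\circ}V\longrightarrow Y,\qquad (nK^\circ,v)\mapsto n\cdot v,$$
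is a diffeomorphism.

By (1), the pullback of $\omega$ to $N\times V$ is $d\langle c,n^{-1}dn\rangle+\omega|_V$. Hence $\omega=\rho^*\omega_U+\omega|_V$, and $V$ is symplectic. The map $f$ depends only on $v$. The group $E^*$ commutes with $N$ and preserves $u$, so it acts only on the factor $V$.

*Step 4: the deck transformations are diagonal.* Lemma 2(3) applies to each $\lambda\in\Lambda$, with $t=\delta(\lambda)$. It shows that $\lambda$ permutes the orbits $\tilde U\times\{v\}$ of the action $\cdot$ of $N$, and so induces a diffeomorphism of $V$. Since also $u\circ\lambda=\lambda\circ u$, the action of $\Lambda$ on $\tilde U\times V$ is diagonal.

The induced action on $V$ is symplectic, commutes with $E^*$, and satisfies $f\circ\lambda=f-\delta(\lambda)$. Thus $V$ is an internal space and $X=Y/\Lambda=\tilde U\times_\Lambda V$.

### Isomorphisms and orbits

If $X$ is built from $V$, then $(u,v)\mapsto([u,v],(f(v),u))$ identifies the principal $\Lambda$-coverings $\tilde U\times V$ and $X\times_\Omega\tilde\Omega$ of $X$. So the second construction returns $V$.

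An isomorphism $X_1\to X_2$ lifts uniquely to a map $Y_1\to Y_2$ respecting $\psi$. The lift respects all the structures in Steps 1–4, so it is $\mathrm{id}\times\varphi$ for a unique isomorphism $\varphi$ of internal spaces. Conversely every such map $\mathrm{id}\times\varphi$ descends to an isomorphism.

Finally, Step 2 shows that each $E^*$-orbit in $Y$ lies in a $*$-orbit. So the $*$-orbits are the sets $\tilde U\times E^*v$, and $X/N=V/(\Lambda\times E^*)$. ∎

## 3. Proof of Theorem B

Let $H=\mathrm{Ad}(N)$. Let $A$ be the identity component, in the usual topology, of the Zariski closure of $H$ in $GL(\mathfrak n)$. Its elements are automorphisms of $\mathfrak n$ fixing the centre pointwise, since these conditions are algebraic. We use the following standard facts (see [Bo, §7] for algebraic Lie algebras and [Ho, Ch. XV] for compact subgroups).

* $[\mathfrak a,\mathfrak a]=[\mathfrak h,\mathfrak h]$. So $D=[A,A]$ lies in $H$, and $H$ is normal in $A$.
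* The orbit $A(c)$ is locally closed, hence homeomorphic to $A/A_c$, and $A_c$ has finitely many components.
* $\mathfrak a_c+[\mathfrak a,\mathfrak a]$ is algebraic. So $P=A_cD$ is a closed normal subgroup with finitely many components.
* A maximal compact subgroup $C$ of $A$ is connected. It maps onto a maximal compact subgroup of $A/P^\circ$, hence also of $A/P$.

**A torus sweeping out the quasi-orbit.** The group $A/P$ is connected and abelian. Since $C=Z(C)^\circ[C,C]$, the torus $Z(C)^\circ$ maps onto its largest compact subgroup.

Let $B$ be the closure of the image of $H$ in $A/P$, and let $B_0$ be the maximal torus of $B$. The image of $H$ in the vector group $B/B_0$ is a dense linear subspace, hence is everything. Let $T$ be the identity component of the preimage of $B_0$ in $Z(C)^\circ$. This compact torus maps onto $B_0$, so $TH$ maps onto $B$. Taking preimages in $A$, and using $HP=HA_c$, we get
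$$\overline{HA_c}=THA_c .$$

Thus $\Omega:=T(U)$ is the closure of $U$ in $A(c)$, and it is locally closed in $\mathfrak n^*$. Each $N$-orbit in $\Omega$ is a $T$-translate of $U$, so it is dense in $\Omega$.

Conversely, suppose $\overline{N(\mu)}=\overline U=\overline\Omega$. Since $\Omega$ is open in its closure, $N(\mu)$ meets $\Omega$, and so $\mu\in\Omega$. Hence $\Omega$ is the quasi-orbit of $c$. The same argument shows that $\Omega=U$ when $U$ is locally closed.

**The torus acts on $N$.** It acts on the universal cover $\hat N$, and it fixes the vector group $Z(\hat N)^\circ$ pointwise. For central $x\in\hat N$, the map $z\mapsto z(x)x^{-1}$ is therefore a continuous homomorphism $T\to Z(\hat N)^\circ$. It is trivial because $T$ is compact. So $T$ fixes the centre of $\hat N$, and its action descends to $N$.

**The transversal.** Let $\mathfrak t_0=\{t\in\mathfrak t:t(c)\in\mathfrak n(c)\}$. If $t(c)=Z(c)$ with $Z\in\mathfrak n$, then $\exp(t-Z)\in N\rtimes T$ fixes $c$ and is congruent to $\exp t$ modulo $N$. So $\exp\mathfrak t_0$ preserves $U$.

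Let $E$ be a complement of $\mathfrak t_0$ in $\mathfrak t$, acting through $\exp$. It is a transversal at $c$, and $M(c)=T(U)=\Omega$. Since $\Omega$ is locally closed, it is homeomorphic to $M/M_c$. So the density of $U$ in $\Omega$ means that $\delta(\Lambda)$ is dense in $E$. As $\Lambda$ is countable, $\Omega=U$ holds exactly when $E=0$. This proves (1).

**Factorial spaces.** Let $(O_i)$ be a countable base of $\mathfrak n^*$. Two points have the same orbit closure if and only if they belong to the same invariant open sets $N(O_i)$. For each $i$, either $N(O_i)$ or its complement has conull preimage in $X$. The intersection of the sets so chosen has conull preimage, and it is a quasi-orbit $\Omega$.

A conull set is dense, so $\Pi(X)\subset\overline\Omega$. Since $\Omega$ is open in $\overline\Omega$, the set $\Pi^{-1}(\Omega)$ is open. This proves (2). ∎

## 4. Primary coadjoint orbits and the proof of Theorem D

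Let $N$ be closed and normal in $G$. Let $X=G(\xi)\subset\mathfrak g^*$ be $N$-primary, and put $c=\xi|_{\mathfrak n}$ and $V=\Pi^{-1}(c)$. Define
$$\tau(k)=k\xi-\xi\in\mathrm{ann}(\mathfrak n)\qquad(k\in K).$$
Up to sign, this is the restriction to $K$ of the Mackey cocycle of [IZ, §2].

**Proposition 3.** *The map $\tau$ induces a homomorphism $\Gamma\to\mathrm{ann}(\mathfrak n)$, and $\gamma\in\Gamma$ acts on $V$ as the translation by $\tau(\gamma)$. The orbit $X$ splits trivially if and only if $\tau=0$. It splits if and only if $\tau(\Gamma)$ acts freely on the set of components of $V$.*

*Proof.* Since $N$ acts trivially on $\mathfrak g/\mathfrak n$, it fixes $\mathrm{ann}(\mathfrak n)$ pointwise. So $k$ acts on $\xi+\mathrm{ann}(\mathfrak n)\supset V$ as the translation by $\tau(k)$, and $\tau$ is a homomorphism. It kills $K^\circ$, which acts trivially on $V$.

By the classification with $E=0$, the orbit $X$ splits if and only if $V\cong(\Gamma/\Gamma_0)\times T$ as a symplectic $\Gamma$-manifold, with trivial action on $T$. Comparing stabilizers forces $\Gamma_0=\ker\tau$. Such a product decomposition makes the action of $\tau(\Gamma)$ on components free. Conversely, if that action is free, take for $T$ the union of one component from each orbit. The splitting is trivial exactly when $\Gamma_0=\Gamma$. ∎

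In particular, primary coadjoint orbits always split trivially when $\Gamma$ is finite.

*Proof of Theorem D.* Let
$$Q=(\mathbb R\times S^2\times\mathbb R\times S^2)/\mathbb Z,\qquad (r,x,s,y)\sim(r+\pi,-x,s+\pi,-y).$$
Let $F\subset C^\infty(Q)$ be spanned by $1$, by $r-s$, and by the real and imaginary parts of the components of $e^{ir}x$ and $e^{is}y$. The group $H=H_1\times H_2$, with $H_j=\mathbb R\times SO(3)$, acts transitively on $Q$ by translations and rotations, and it preserves $F$.

The evaluation map $Q\to F^*$ is an injective immersion. Indeed, $(r,x)\mapsto e^{ir}x$ is an immersion that determines $(r,x)$ up to $(r+m\pi,(-1)^mx)$. Likewise $e^{is}y$ determines $(s,y)$ up to an integer $m'$, and the function $r-s$ forces $m=m'$.

Let $G=H\ltimes F$ act on $X=T^*Q$, with $H$ acting by cotangent lifts and $\varphi\in F$ translating the fibres by $-d\varphi$. The moment map consists of the cotangent moment map of $H$ and the evaluation map. The action is transitive, because $H$ is transitive on $Q$ and the $d\varphi$ span every cotangent space. The moment map is injective, because evaluation determines the base point and the $H$-moment then determines the covector. So $X$ is a coadjoint orbit of $G$.

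Let $F_1\subset F$ be spanned by $1$ and the functions coming from $e^{ir}x$, and put $N=H_1\ltimes F_1$. This subgroup is normal, because $H$ preserves $F_1$ and $H_1$ acts trivially on $F/F_1$. By the argument just given,
$$U=T^*\big((\mathbb R\times S^2)/\mathbb Z\big)$$
is a coadjoint orbit of $N$. The $N$-moment map of $X$ is induced by the projection of $T^*(\mathbb R\times S^2)\times T^*(\mathbb R\times S^2)$ onto its first factor. So $X$ is $N$-primary over $U$.

Now $\pi_1(X)=\mathbb Z$ and $\pi_2(X)=H_2(S^2\times S^2)=\mathbb Z^2$. The generator of $\pi_1(X)$ acts on $\pi_2(X)$ by $-1$, since the antipodal map of $S^2$ has degree $-1$.

Suppose $X\simeq\bar U\times T$. Both factors are path connected, and one is simply connected because $\mathbb Z$ is indecomposable. We have $\pi_2(\bar U)=\pi_2(U)=\mathbb Z$, hence also $\pi_2(T)\cong\mathbb Z$. The second homotopy group of the simply connected factor is then a nonzero subgroup of $\pi_2(X)$ fixed pointwise by $\pi_1(X)$. This is a contradiction. ∎

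## 5. Proof of Theorem C

### Results quoted

Let $S$ be connected, simply connected and solvable, and let $\xi\in\mathfrak s^*$. Connected Lie subgroups of $S$ are closed and simply connected. We write $\approx$ for quasi-equivalence, and use direct integrals as in [Di, §8].

**(Q1)** ([AK]; [Be, Ch. VIII]; [P1, Ch. I].) Let $\mathfrak d\supset[\mathfrak s,\mathfrak s]$ be a nilpotent ideal, and put $b=\xi|_{\mathfrak d}$. There is an $S_b$-invariant positive polarization $\mathfrak p_1\subset\mathfrak d_{\mathbb C}$ at $b$. If $\mathfrak p_2\subset\mathfrak s_b$ is maximal isotropic for $\langle\xi,[\cdot,\cdot]\rangle$, then $\mathfrak p=\mathfrak p_1+(\mathfrak p_2)_{\mathbb C}$ is a positive polarization at $\xi$.

Let $P$ be the connected subgroup with Lie algebra $\mathfrak p\cap\mathfrak s=(\mathfrak p_1\cap\mathfrak d)+\mathfrak p_2$. Its character with differential $i\xi$ defines a line bundle on $S/P$. The holomorphically induced representation $R_S(\xi)$ acts on the $L^2$ half-density sections satisfying the Cauchy–Riemann equations along $\mathfrak p_1$. Its class is independent of $\mathfrak d$, $\mathfrak p_1$ and $\mathfrak p_2$.

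**(Q2)** ([P1, Ch. I].) There is a canonical open subgroup $\bar S_\xi\subset S_\xi$, the reduced stabilizer. Its characters $\chi$ with differential $i\xi$ form a torsor under a torus. There is a central decomposition into factor representations
$$R_S(\xi)\cong\int^\oplus\pi_S(\xi,\chi)\,d\chi .$$
Call $\xi$ *integral* if $S_\xi$ has a character with differential $i\xi$. In that case $\bar S_\xi=S_\xi$, and the $\pi_S(\xi,\chi)$ are the irreducible representations of Auslander–Kostant.

These constructions commute with automorphisms of $S$. If $\eta$ is a character of $S$ with differential $i\nu$, then $\pi_S(\xi,\chi)\otimes\eta\cong\pi_S(\xi+\nu,\chi\eta)$.

**(Q3)** ([P2, Thm. 1], summarized in [BB, §2]; [AK].) If $\pi_S(\xi,\chi)$ and $\pi_S(\xi',\chi')$ have the same kernel in $C^*(S)$, then $\xi$ and $\xi'$ lie in the same quasi-orbit. If $S$ is of type I, then every $\xi$ is integral, and equality of kernels implies that the two pairs are $S$-conjugate.

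**(Q4)** ([Gl]; [Ef].) The space $\mathrm{Prim}\,C^*(S)$ is standard Borel. A representation $\sigma$ on a separable Hilbert space $\mathcal H$ defines a projection-valued measure on it. To the open set corresponding to an ideal $I$, this measure assigns the projection onto $\overline{\sigma(I)\mathcal H}$. The construction commutes with direct integrals, and the null sets depend only on the quasi-equivalence class. For a factor representation the measure is the point mass at $\ker\sigma$.

### Three lemmas

**Lemma 4.** *Let $H\subset S$ be a closed subgroup with a character $\chi$ of differential $i\xi|_{\mathfrak h}$. Suppose $\exp(\mathbb RZ)$ normalizes $H$. Then it fixes $\chi$ if and only if $\langle h\xi-\xi,Z\rangle=0$ for all $h\in H$.*

*Proof.* The curve $h^{-1}e^{\varepsilon Z}he^{-\varepsilon Z}$ lies in $H$ and has initial velocity $\mathrm{Ad}_{h^{-1}}Z-Z$. Hence
$$\tfrac{d}{d\varepsilon}\big|_0\,\chi(e^{\varepsilon Z}he^{-\varepsilon Z})=i\langle h\xi-\xi,Z\rangle\,\chi(h).$$
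If this vanishes for all $h\in H$, then the derivative vanishes for all $\varepsilon$ as well. ∎

**Lemma 5.** *Let $C_\xi$ be the group of unitary characters of $S$ trivial on $S_\xi^\circ$. If $\eta\in C_\xi$ has differential $i\nu$, then*
$$S(\xi)+\nu=S(\xi),\qquad \pi_S(\xi,\chi)\otimes\eta\cong\pi_S(\xi,\chi\eta).$$
*Moreover $C_\xi$ acts transitively on the characters $\chi$ of* (Q2).

*Proof.* Since $\nu$ annihilates $\mathfrak s_\xi$, we have $\nu=Z(\xi)$ for some $Z\in\mathfrak s$. Since $S$ fixes $\nu$, we get $e^{\varepsilon Z}\xi=\xi+\varepsilon\nu$. This gives the first claim.

All the points $\xi+\varepsilon\nu$ have stabilizer $S_\xi$. So $\exp(\mathbb RZ)$ normalizes $S_\xi$ and, by continuity, $\bar S_\xi$. By Lemma 4 it fixes $\chi\eta$. Thus $e^Z$ carries $(\xi,\chi\eta)$ to $(\xi+\nu,\chi\eta)$, and (Q2) gives the second claim.

The group $D=[S,S]$ acts unipotently on $\mathfrak s^*$, so $D(\xi)$ is closed and $D_\xi$ is connected. Hence $S_\xi D$ is closed, and $S_\xi/S_\xi^\circ$ embeds as a discrete subgroup of the vector group $S/S_\xi^\circ D$. Every character of $\bar S_\xi/S_\xi^\circ$ therefore extends to an element of $C_\xi$. ∎

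From now on $G$ and $N$ are as in Theorem C, and
$$X=G(\xi),\qquad c=\xi|_{\mathfrak n},\qquad L=G_c,\qquad R=R_G(\xi).$$

**Lemma 6.** *$R|_N$ is an iterated direct integral of representations $R_N(c')$ with $c'\in G(c)$.*

*Proof.* Multiplying the derived series of $G$ by $N$ gives a chain of connected subgroups from $G$ down to $N$, each containing the commutator subgroup of the preceding one. So it suffices to treat the restriction from a group $S$ to a connected subgroup $S'\supset[S,S]$.

Apply (Q1) to both groups, with $\mathfrak d=[\mathfrak s,\mathfrak s]$ and the same $S_b$-invariant $\mathfrak p_1$. Choose $\mathfrak p_2'$ maximal isotropic in $\mathfrak s'_b$, and extend it to a maximal isotropic $\mathfrak p_2\subset\mathfrak s_b$. Then $\mathfrak p_2\cap\mathfrak s'=\mathfrak p_2'$.

The subgroup $S_1=S'P$ is connected and normal, and $\mathfrak p\subset(\mathfrak s_1)_{\mathbb C}$. Induction in stages gives
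$$R_S(\xi)\cong\mathrm{Ind}_{S_1}^SR_{S_1}(\xi|_{\mathfrak s_1}).$$

The manifold $S'/(S'\cap P)=S_1/P$ is simply connected. So $S'\cap P$ is connected, and its Lie algebra is $(\mathfrak p_1\cap\mathfrak d)+\mathfrak p_2'$. Thus the constructions for $S_1$ and $S'$ use the same manifold, line bundle and Cauchy–Riemann equations. Hence $R_{S_1}(\xi|_{\mathfrak s_1})|_{S'}\cong R_{S'}(\xi|_{\mathfrak s'})$. Restricting the induced representation now gives
$$R_S(\xi)|_{S'}\cong\int^\oplus_{S/S_1}R_{S'}\big((s\xi)|_{\mathfrak s'}\big)\,ds. \qquad\blacksquare$$

Suppose that $X$ is $N$-primary. Then $\mathfrak g=\mathfrak n+\mathfrak l$ and $G=NL^\circ$. The group $L$ normalizes $K$, and $\tau(k)$ annihilates $\mathfrak n$. So Proposition 3 and Lemma 4 give, for any character $\kappa$ of $K$ with differential $ic$,
$$X\text{ splits trivially}\iff\tau=0\iff L^\circ\text{ fixes }\kappa. \tag{6}$$

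### Proof that (a) implies (b)

Since $\tau=0$ we have $K\subset G_\xi$, so $c$ is integral. By (6) and $G=NL^\circ$, each irreducible representation $\pi_N(c,\kappa)$ is equivalent to all its $G$-conjugates.

Since $G(c)=N(c)$, Lemma 6 gives $R|_N\approx R_N(c)$. By (Q2), the central decomposition of $R|_N$ is therefore an integral over $\kappa$ of multiples of $\pi_N(c,\kappa)$. The subrepresentation over any Borel set of $\kappa$'s is quasi-equivalent to its $G$-conjugates. Central projections defining quasi-equivalent subrepresentations are equal. So the centre of $R(N)''$ commutes with $R(G)$, and it lies in the centre of $R(G)''$.

The central decomposition $R\cong\int^\oplus\pi_G(\xi,\chi)\,d\chi$ thus refines the decomposition over $\kappa$. In any direct integral decomposition of a multiple of an irreducible representation, almost all components are multiples of that representation. Hence $\pi_G(\xi,\chi)|_N$ is a multiple of an irreducible for almost every $\chi$. By Lemma 5 the $\pi_G(\xi,\chi)$ differ only by characters of $G$, so this holds for every $\chi$. In particular $\pi|_N$ is primary.

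### Proof that (b) implies (c), and (a) when $N$ is of type I

Let
$$\Sigma=\{\ker\pi_N(c',\kappa):c'\in G(c),\ \kappa\text{ as in (Q2)}\}\subset\mathrm{Prim}\,C^*(N).$$
Conjugation and tensoring by characters act continuously on $\mathrm{Prim}\,C^*(N)$. So by Lemma 5 for $N$, the set $\Sigma$ is a continuous image of $G\times C_c$. It is therefore analytic, hence measurable for every projection-valued measure in (Q4).

By Lemma 6, (Q2) and (Q4), the measure of $R|_N$ vanishes on every Borel set disjoint from $\Sigma$. So it is carried by a Borel subset of $\Sigma$. The same is then true of $\pi_G(\xi,\chi)|_N$ for almost every $\chi$. Fix such a $\chi$.

By Lemma 5, $\pi\cong\pi_G(\xi,\chi)\otimes\eta$ for some $\eta\in C_\xi$, and the differential $i\nu$ of $\eta$ satisfies $G(c)+\nu|_{\mathfrak n}=G(c)$. Tensoring with $\eta|_N$ thus preserves $\Sigma$. So the measure of $\pi|_N$ is carried by $\Sigma$.

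Now assume (b). Then $\ker(\pi|_N)\in\Sigma$ by (Q4). This ideal is $G$-invariant, so there is a $\kappa$ with
$$\ker(\pi|_N)=\ker\pi_N(c,\kappa)=\ker\pi_N(gc,g\kappa)\qquad\text{for all }g\in G.$$
By (Q3), the moment image $G(c)$ lies in one quasi-orbit. This is (c).

If $N$ is of type I, then $\kappa$ is a character of $K$, and (Q3) gives for each $g\in G$ an $n\in N$ with $(gc,g\kappa)=(nc,n\kappa)$. So $X$ is $N$-primary. For $g\in L$ we have $n\in K$, and hence $g\kappa=n\kappa=\kappa$. By (6), $X$ splits trivially. This is (a).

### Sharpness

In Example 1, a representation attached to $X=T^*\mathbb T^2$ acts on $L^2(\mathbb T^2)$, with $\mathbb R^2$ acting by translations. The subgroup $\mathbb C^2$ acts by multiplication operators that generate $L^\infty(\mathbb T^2)$, and $\mathbb R(1,\sqrt2)$ acts by an ergodic flow. So $\pi|_N$ is irreducible, although $X$ is not $N$-primary. This completes the proof of Theorem C. ∎
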